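# Sharp and time-uniform central limit theorems for two-layer networks trained by noisy mini-batch SGD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descours, Guillin, Michel and Nectoux proved a central limit theorem (CLT) for the weights of a two-layer network of width $N$, trained by mini-batch SGD with Gaussian noise of size $N^{-\beta}$. Their theorem requires $\beta>3/4$, has no rate, and is local in time. We prove the CLT for all $\beta\ge1/2$, with the optimal rate $N^{-1/2}$ for smooth observables. We show that $3/4$ is the first of infinitely many critical exponents $\frac12+\frac1{4\ell}$. At $\beta=1/2$, with any positive weight decay, the optimal rate holds uniformly over all training times, without any smallness condition on the interaction.

## 1. Introduction

### 1.1 The model

Let $\pi$ be a probability measure on $\mathcal X\times\mathbb R$, and let $\sigma_x(w)$, $w\in\mathbb R^d$, be the activation. Fix $\alpha>0$ and $\lambda\ge0$, and let $\tau\ge0$. For $N\ge\max(1,\lambda)$ put $h=1/N$, $t_k=kh$ and $\nu_k=\frac1N\sum_i\delta_{W_k^i}$, where

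$$
W^i_{k+1}=W^i_k+h\big(\hat b_k(W_k^i)-\lambda W^i_k\big)+\sqrt{\tau h}\,\varepsilon_k^i,\qquad 
\hat b_k=\frac{\alpha}{|B_k|}\sum_{(x,y)\in B_k}\big(y-\langle\sigma_x,\nu_k\rangle\big)\nabla\sigma_x .\tag{1}
$$

Write $\nu^N_t=\nu_{\lfloor Nt\rfloor}$ and $\theta_k=\mathbb E[1/|B_k|]$. **The algorithm of [1] is the case $\lambda=0$, $\tau=N^{1-2\beta}$.** We assume throughout:

* **(H1)** $\sigma$ is measurable and smooth in $w$. It is bounded uniformly in $(w,x)$, and so is each of its $w$-derivatives.
* **(H2)** The initial weights $W_0^i\sim\mu_0$, the noises $\varepsilon^i_k\sim\mathcal N(0,I_d)$, the batch sizes $|B_k|\ge1$ and the data points (of law $\pi$) are mutually independent.
* **(H3)** $\mathbb E|y|^q+\mathbb E|W_0^1|^q<\infty$ for some $q\ge8$.

### 1.2 Previous results

*CLTs for SGD.* Sirignano and Spiliopoulos [2] treated SGD without added noise. Theorem 2 of [1] gives a CLT in path space for $\beta>3/4$ and compactly supported $\mu_0$. At $\beta=3/4$, [1] obtains only an identity for limit points, for $d=1$ and the test function $w^2$. The covariance of the limit was computed in [3], which also supplies an independence argument missing in [1]. Nonlinear observables are treated in [4]. Both [3] and [4] assume $\beta>3/4$, and these CLTs have no rate. Gess, Gvalani and Konarovskyi [5] prove an optimal rate on bounded time intervals for an SPDE model of SGD. For SGD itself their error is $o(1)$ on the fluctuation scale.

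*Long times.* At $\beta=1/2$ the limit is the mean-field Langevin dynamics [6]. Time-uniform quantitative laws of large numbers for it are proved in [8, 9]. Time-uniform concentration for SGD is proved in [7] when the weight decay dominates the interaction. Sharp time-uniform propagation of chaos is proved in [10] under displacement convexity and a smallness condition.

*Interacting diffusions.* Delarue and Tse [11] obtain time-uniform weak errors $O(1/N)$ on the torus. Time-uniform quantitative CLTs are due to Bernou and Duerinckx [12], for weak interactions, and to Bourguin and Spiliopoulos [13], who obtain the Wasserstein rate $N^{-1/2}$ for a class of diffusions. These results do not cover (1), a discrete chain in which a non-Gaussian noise common to all particles contributes at leading order.

### 1.3 What is new

1. We obtain the optimal rate $N^{-1/2}$ for the algorithm (1) itself, uniformly over $\beta\ge1/2$ (Theorem 1).
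2. The rate is uniform in time for **every** $\lambda,\tau>0$, and we compute the equilibrium variance (Theorem 1, Corollary 2).
3. The path-space CLT of [1] holds for all $\beta\ge1/2$, without compact support. We find all the critical exponents and the limits at them, including $\beta=3/4$. We also find the exact rate for observables in the theorem of [1] (Theorem 3).

Our rates concern finite families of observables, with constants independent of the size of the family. We do not claim a rate in the Skorokhod metric.

## 2. Results

We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm and $\mathcal W_p$ for the Wasserstein distance between laws. Set
$$[f]_{m,a}=\max_{1\le j\le m}\sup_w\frac{|\nabla^jf(w)|}{(1+|w|)^{a}},\qquad [f]_m=[f]_{m,0}.$$
Let $\mathcal C_a$ be the set of smooth $f$ with $[f]_{m,a}<\infty$ for all $m$, and let $\mathcal C=\mathcal C_0$. The choice $f=\sigma_x\in\mathcal C$ gives the prediction of the network at $x$.

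For a probability measure $\nu$, define
$$b[\nu]=\alpha\int(y-\langle\sigma_x,\nu\rangle)\nabla\sigma_x\,d\pi,\qquad L[\nu]=\tfrac\tau2\Delta+(b[\nu]-\lambda w)\cdot\nabla,$$
$$Q[\varphi,\nu](x,y)=\alpha(y-\langle\sigma_x,\nu\rangle)\langle\nabla\varphi\cdot\nabla\sigma_x,\nu\rangle-\langle\nabla\varphi\cdot b[\nu],\nu\rangle .$$
Note that $\int Q[\varphi,\nu]\,d\pi=0$.

The equation $dX=(b[\mathrm{Law}(X_t)](X)-\lambda X)dt+\sqrt\tau\,d\mathsf B$ has Lipschitz coefficients and is well posed [18]. Let $\Phi_t$ be the resulting flow of laws. Put $\mu_t=\mu^\tau_t=\Phi_t\mu_0$ and
$$\eta^N_t=\sqrt N\,(\nu^N_t-\mu_t^\tau).$$

Let $\varphi_s=U_{s,t}f$ solve the backward linearized equation
$$
\partial_s\varphi_s+A_s\varphi_s=0,\quad\varphi_t=f,\qquad A_s=L[\mu_s]-K_s,\quad K_s\varphi=\alpha\int\langle\nabla\varphi\cdot\nabla\sigma_x,\mu_s\rangle\,\sigma_x\,d\pi. \tag{2}
$$
For measurable $\theta:\mathbb R_+\to[0,1]$, let $\zeta=\zeta^{\tau,\theta}$ be the centered Gaussian family with
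$$
\begin{aligned}
\mathrm{Cov}(\langle f,\zeta_t\rangle,\langle f',\zeta_{t'}\rangle)={}&\mathrm{Cov}_{\mu_0}(\varphi_0,\varphi'_0)+\tau\int_0^{t\wedge t'}\langle\nabla\varphi_s\cdot\nabla\varphi_s',\mu_s\rangle\,ds\\
&+\int_0^{t\wedge t'}\theta(s)\int Q[\varphi_s,\mu_s]\,Q[\varphi'_s,\mu_s]\,d\pi\,ds,
\end{aligned}\tag{3}
$$
where $\varphi'_s=U_{s,t'}f'$. For $\tau=\lambda=0$ and constant $\theta$, this is the limit process of [1], by [3, 4].

We consider two regimes. In both, constants may depend on $d,\sigma,\pi,\mu_0,\alpha,\lambda$.

* **(F)** $T<\infty$ and $\tau\in[0,\tau_0]$. Constants may depend on $T$ and $\tau_0$, but not on $\tau$.
* **(U)** $T=\infty$, and $\lambda>0$, $\tau>0$ are fixed. Constants may depend on $\tau$.

**Theorem 1.** *Assume (F) or (U), and let $\zeta=\zeta^{\tau,\theta}$ with $\theta(s)=\theta_{\lfloor Ns\rfloor}$. The following hold for all $N$, all test functions in $\mathcal C$ and all finite times in $[0,T]$.*

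*(a) $\|\langle f,\eta_t^N\rangle\|_4\le C[f]_4$ and $|\mathbb E\langle f,\nu^N_t-\mu_t\rangle|\le C[f]_5/N$.*

*(b) Let $\sum_{j\le r}[f_j]_5\le1$, and let $\Psi\in C^3(\mathbb R^r)$ have all partial derivatives of orders $1,2,3$ bounded by $1$. Then, with $C$ independent of $r$ and of the times $s_j$,*
$$\Big|\mathbb E\Psi\big((\langle f_j,\eta^N_{s_j}\rangle)_{j}\big)-\mathbb E\Psi\big((\langle f_j,\zeta_{s_j}\rangle)_j\big)\Big|\le CN^{-1/2}.$$

*(c) Let $c>0$. If $[f]_5\le1$, $\mathrm{Var}\langle f,\zeta_t\rangle\ge c$ and $\langle|\nabla f|^2,\mu_t\rangle\ge c$, then*
$$\mathcal W_2\big(\langle f,\eta_t^N\rangle,\langle f,\zeta_t\rangle\big)\le C_c\,N^{-1/2}.$$

The rate in (b) and (c) is optimal, and uniformity in time can fail when $\tau=0$ (Section 6.4).

In regime (U), $\mu_t$ converges to an equilibrium $\mu_\infty$. Let $V_u$ be the operator $U_{0,u}$ associated with the constant curve $\mu_\infty$, and put $Sg=\int g(x)\sigma_x\,d\pi$.

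**Corollary 2.** *Assume (U) and $\theta_k\equiv\theta$. For every nonconstant $f\in\mathcal C$,*
$$\sup_{t\ge1}\mathcal W_2\big(\langle f,\eta_t^N\rangle,\langle f,\zeta_t\rangle\big)\le C_fN^{-1/2}.$$
*Moreover,*
$$\lim_{t\to\infty}\mathrm{Var}\langle f,\zeta_t\rangle=\min_{g\in L^2(\pi(dx))}\Big\{\mathrm{Var}_{\mu_\infty}(f-Sg)+\frac{\tau}{2\alpha}\int g^2d\pi\Big\}+\theta\int_0^\infty\!\!\int Q[V_uf,\mu_\infty]^2\,d\pi\,du .$$

We now return to the model of [1]. Let $D=\lceil d/2\rceil$. Let $\mathcal H_J$ be the completion of $C_c^\infty(\mathbb R^d)$ for the squared norm $\sum_{|k|\le J}\int|\partial^kf|^2(1+|w|^{2(D+2)})^{-1}dw$. The CLT of [1] holds in the dual $\mathcal H_J'$ for $J\ge4D+7$. Below, $\Rightarrow$ denotes convergence in law in $\mathcal D(\mathbb R_+,\mathcal H_J')$ to a continuous process.

**Theorem 3.** *Let $\lambda=0$, $\tau=N^{1-2\beta}$, $\beta\ge1/2$, $q\ge16D+32$ and $\theta_k\to\theta$.*

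*(a) For $J\ge2D+6$, we have $\eta^N\Rightarrow\zeta^{1,\theta}$ if $\beta=1/2$, and $\eta^N\Rightarrow\zeta^{0,\theta}$ if $\beta>1/2$.*

*(b) Let $\rho^{(0)}=\mu^0$, and let $\rho^{(j)}$, $j\ge1$, be the deterministic paths defined in (19). For $\ell\ge1$ and $J\ge2D+2\ell+4$, put $\beta_\ell=\frac12+\frac1{4\ell}$. Then*
$$\sqrt N\Big(\nu^N-\sum_{j<\ell}N^{j(1-2\beta)}\rho^{(j)}\Big)\Rightarrow\begin{cases}\zeta^{0,\theta}&\text{if }\beta>\beta_\ell,\\ \zeta^{0,\theta}+\rho^{(\ell)}&\text{if }\beta=\beta_\ell.\end{cases}$$
*If $1/2<\beta<\beta_\ell$, this sequence is not tight, whatever $\sigma$, $\pi$ and $\mu_0$ are.*

*(c) Let $\beta>3/4$, $\theta_k\equiv\theta$ and $T<\infty$. Then Theorem 1(b) and (c) hold for the process $\sqrt N(\nu^N-\mu^0)$ of [1] and its limit $\zeta^{0,\theta}$, with the rate $N^{-1/2}+N^{3/2-2\beta}$. In the Wasserstein bound neither term can be improved.*

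For $\ell=1$ and $\beta>3/4$, part (b) is Theorem 2 of [1] under weaker assumptions. At $\beta=3/4$, the limit equation of [1] acquires the source term $\frac12\int_0^t\langle\Delta f,\mu^0_s\rangle ds$, for every $d$ and $f$.

The range $\beta\ge1/2$ is the natural one. For $\beta<1/2$ and $t>0$, the accumulated noise has diverging variance while the accumulated drift is bounded in $L^1$. All the mass of $\nu_t^N$ then escapes to infinity.

**Method.** We test the empirical measure against the solution of (2). This duality is used in [3] for the limit process and in [11, 12] for diffusions. We carry it out for the discrete chain with an $O(1/N)$ remainder. Two observations remove any smallness condition in regime (U). First, $K$ dissipates the Dirichlet energy at equilibrium. Second, qualitative convergence to equilibrium is enough to absorb the quadratic error.

## 3. Preliminaries

For martingale differences $d_j$ and $p\ge2$, the Burkholder and Minkowski inequalities give
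$$\Big\|\sum d_j\Big\|_p\le C_p\Big(\sum\|d_j\|_p^2\Big)^{1/2}.\tag{4}$$

Let $\bar y_k=1+|B_k|^{-1}\sum_{B_k}|y|$. Then $\|\bar y_k\|_q\le C$ and $|\hat b_k|\le C\bar y_k$. Unrolling (1) gives
$$|W_k^i|\le|W_0^i|+H_k+|\Gamma_k^i|,\tag{5}$$
where
$$H_k=Ch\sum_{j<k}(1-\lambda h)^{k-1-j}\bar y_j,\qquad \Gamma_k^i=\sqrt{\tau h}\sum_{j<k}(1-\lambda h)^{k-1-j}\varepsilon^i_j .$$
In both regimes, therefore, $\|W_k^i\|_q\le C$ for $t_k\le T$. In the same way, $\langle|w|^q,\mu_t\rangle\le C$ for $t\le T$.

Define $\mathfrak B(\varphi;\rho,\rho')=\alpha\int\langle\sigma_x,\rho\rangle\langle\nabla\varphi\cdot\nabla\sigma_x,\rho'\rangle\,d\pi$. Directly from the definitions,
$$\langle(b[\nu]-b[\mu_s])\cdot\nabla\varphi,\nu\rangle+\langle K_s\varphi,\nu-\mu_s\rangle=-\mathfrak B(\varphi;\nu-\mu_s,\nu-\mu_s).\tag{6}$$

**Lemma 4.** *Fix $T_0<\infty$, $m\ge1$ and $0\le a\le q$, and let $\tau\le\tau_0$.*

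*(i) For $f\in\mathcal C_a$, equation (2) has a unique solution bounded in $\mathcal C_a$, and $[U_{s,t}f]_{m,a}\le C[f]_{m,a}$ for $s\le t\le T_0$. If $a=0$, it suffices that $t-s\le T_0$.*

*(ii) Let $\tilde U$ correspond to another mean-field solution $\tilde\mu$, with the same $\lambda$ and with $\tilde\tau\le\tau_0$. For $t-s\le T_0$,*
$$[U_{s,t}f-\tilde U_{s,t}f]_1\le C\Big(|\tau-\tilde\tau|+\sup_{s\le r\le t}\mathcal W_1(\mu_r,\tilde\mu_r)\Big)[f]_3 .$$

*Proof.* Let $P_{s,t}f(w)=\mathbb Ef(X_{s,t}(w))$, where $X_{s,t}$ is the stochastic flow with generator $L[\mu_r]$. The noise is additive, so the spatial derivatives of the flow solve linear ODEs. They are bounded by deterministic constants for $t-s\le T_0$. Also $\mathbb E(1+|X_{s,t}(w)|)^a\le C(1+|w|)^a$. Hence $[P_{s,t}f]_{m,a}\le C[f]_{m,a}$.

Equation (2) is equivalent to $\varphi_s=P_{s,t}f-\int_s^tP_{s,r}K_r\varphi_r\,dr$. The function $K_r\varphi$ and each of its derivatives are bounded by $C[\varphi]_{1,a}\langle(1+|w|)^a,\mu_r\rangle$. Picard iteration and Gronwall's lemma give (i).

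For (ii), write $U_{s,t}f-\tilde U_{s,t}f=\int_s^t\tilde U_{s,r}(A_r-\tilde A_r)\varphi_r\,dr$. Then use (i) and
$$[(A_r-\tilde A_r)\varphi]_1\le C\big(|\tau-\tilde\tau|+\mathcal W_1(\mu_r,\tilde\mu_r)\big)[\varphi]_3.\qquad\square$$

We also need regularity in time. In both regimes, $|\frac d{ds}\langle\psi,\mu_s\rangle|=|\langle L[\mu_s]\psi,\mu_s\rangle|\le C[\psi]_2$. Since $\partial_s\varphi=-A_s\varphi$ and $\partial_s^2\varphi=A_s^2\varphi-(\partial_sA_s)\varphi$, we get
$$|\nabla^j\partial_s\varphi_s(w)|\le C(1+|w|)[\varphi_s]_4\quad(j\le2),\qquad|\partial^2_s\varphi_s(w)|\le C(1+|w|)^2[\varphi_s]_4 .\tag{7}$$

The next lemma is Sznitman's synchronous coupling [18]. We allow initial weights that are not identically distributed, so that the chain can be restarted.

**Lemma 5.** *Let $t_n\le T_0<\infty$ and $\tau\le\tau_0$.*

*(i) Suppose the $W^i_0$ are independent, with average law $\bar\nu$. Let $p\in\{4,8\}$ and $\Lambda=1+\langle|w|^p,\bar\nu\rangle^{1/p}$. Then, with $C$ independent of the initial laws and of the laws of the batch sizes,*
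$$\|\langle f,\nu_n-\Phi_{t_n}\bar\nu\rangle\|_p\le C\Lambda[f]_1N^{-1/2}.$$

*(ii) Under (H2), if $q\ge8(a+1)$, then $\|\langle f,\nu_n-\mu_{t_n}\rangle\|_4\le C[f]_{1,a}N^{-1/2}$.*

*Proof.* Write $\sqrt h\,\varepsilon^i_k=\mathsf B^i_{t_{k+1}}-\mathsf B^i_{t_k}$ with independent Brownian motions, and let $m_t=\Phi_t\bar\nu$. Solve
$$dX^i=(b[m_t](X^i)-\lambda X^i)dt+\sqrt\tau\,d\mathsf B^i,\qquad X_0^i=W_0^i.$$
The $X^i_t$ are independent, with average law $m_t$. Put $u_k^p=\frac1N\sum_i\mathbb E|W^i_k-X^i_{t_k}|^p$. By (4),
$$\|\langle f,\nu_k-m_{t_k}\rangle\|_p\le[f]_1\big(u_k+C\Lambda\sqrt h\big).\tag{8}$$

The difference $W_n^i-X^i_{t_n}$ is a sum of three terms.

* The martingale $h\sum_{k<n}(\hat b_k-b[\nu_k])(W_k^i)$ has $L^p$ norm at most $C\sqrt h$, by (4).
* The Riemann-sum error for the drift of $X^i$ has $L^p$ norm at most $C(\Lambda+\|W_0^i\|_p)\sqrt h$.
* The remaining term is $h\sum_{k<n}\{b[\nu_k](W^i_k)-b[m_{t_k}](X^i_{t_k})-\lambda(W^i_k-X^i_{t_k})\}$.

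The expression in braces is at most $C|W^i_k-X^i_{t_k}|+C\int|\langle\sigma_x,\nu_k-m_{t_k}\rangle|d\pi$. With (8) we obtain $u_n\le C\Lambda\sqrt h+Ch\sum_{k<n}u_k$. Thus $u_n\le C\Lambda\sqrt h$, and (i) follows.

For (ii), use $|f(W)-f(X)|\le[f]_{1,a}(1+|W|+|X|)^a|W-X|$, Hölder's inequality and the case $p=8$. Then apply (4) to the i.i.d. variables $f(X^i_{t_n})$. $\square$

## 4. Exponential stability in regime (U)

Let $\gamma=\mathcal N(0,\frac{\tau}{2\lambda}I_d)$, let $\mathrm H$ denote relative entropy, and set
$$\mathcal F(\nu)=\frac\alpha2\int(y-\langle\sigma_x,\nu\rangle)^2d\pi+\frac\tau2\mathrm H(\nu|\gamma).$$
The first term is convex, bounded and weakly continuous, so $\mathcal F$ has a unique minimizer $\mu_\infty$.

Each $L[\nu]$ is reversible for a probability measure whose log-density with respect to $\gamma$ is bounded uniformly in $\nu$. By the Holley–Stroock lemma, these measures satisfy uniform log-Sobolev and Poincaré inequalities. We use two known results.

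**(C)** (Chizat [14, Theorem 3.2 and Lemma 3.4]; see also [15].) Under this convexity and uniform log-Sobolev inequality, $\mu_\infty$ is the reversible measure of $L[\mu_\infty]$. Moreover, there is $c>0$ such that whenever $\mathcal F(\nu)<\infty$,
$$\tfrac\tau2\mathrm H(\Phi_t\nu|\mu_\infty)\le e^{-ct}\big(\mathcal F(\nu)-\mathcal F(\mu_\infty)\big).$$

**(E)** (Eberle [16].) Let $v$ be a Lipschitz vector field with $(v(w)-v(w'))\cdot(w-w')\le-c|w-w'|^2$ for some $c>0$ and all large $|w-w'|$. Then the semigroup of $\frac\tau2\Delta+v\cdot\nabla$ satisfies $[P_uf]_1\le Ce^{-c'u}[f]_1$ for some $c'>0$.

Result (E) applies to $v=b[\mu_\infty]-\lambda w$ because $b[\mu_\infty]$ is bounded.

**Lemma 6.** *For each $R$, we have $\|\Phi_t\nu-\mu_\infty\|_{TV}\to0$ as $t\to\infty$, uniformly over $\nu$ with $\langle|w|^2,\nu\rangle\le R$. Also $\mathcal W_1(\mu_t,\mu_\infty)\to0$.*

*Proof.* We use the standard shift coupling. Let $X$ be the diffusion with generator $L[\Phi_t\nu]$ started at $w$. The process $X_t+(1-t)(w'-w)$ starts at $w'$ and equals $X_1$ at time 1. It solves the Ornstein–Uhlenbeck equation with an extra drift bounded by $C(1+|w-w'|)$.

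By Girsanov's theorem, the entropy of the law of $X_1$ relative to the time-one Ornstein–Uhlenbeck law from $w'$ is at most $C(1+|w-w'|^2)$. Integrate against $\nu(dw)\gamma(dw')$. Joint convexity of $\mathrm H$ gives $\mathrm H(\Phi_1\nu|\gamma)\le C(1+R)$.

Now (C) and Pinsker's inequality give the first claim. The second follows because the second moments of $\mu_t$ are bounded. $\square$

**Proposition 7.** *There is $\kappa>0$ such that, for all $m\ge1$, $f\in\mathcal C$ and $0\le s\le t$,*
$$[U_{s,t}f]_m\le C_m\,e^{-\kappa(t-s)}[f]_m.\tag{9}$$

*Proof. Step 1: equilibrium.* Write $L,K$ for the operators at $\mu_\infty$. Let $\psi_u=V_uf$, so that $\partial_u\psi=L\psi-K\psi$. Put $E(u)=\langle|\nabla\psi_u|^2,\mu_\infty\rangle$. Reversibility means that $\frac\tau2\langle\nabla g\cdot\nabla g',\mu_\infty\rangle=-\langle gLg',\mu_\infty\rangle$. This holds for our functions because $\mu_\infty$ has Gaussian tails. Therefore
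$$E'(u)=-\frac4\tau\langle(L\psi_u)^2,\mu_\infty\rangle-2\alpha\int\langle\nabla\psi_u\cdot\nabla\sigma_x,\mu_\infty\rangle^2\,d\pi .$$
The interaction term is nonpositive, whatever its size.

If $C_P$ is the Poincaré constant of $\mu_\infty$, then
$$\tfrac\tau2E=-\mathrm{Cov}_{\mu_\infty}(\psi,L\psi)\le(C_PE)^{1/2}\langle(L\psi)^2,\mu_\infty\rangle^{1/2}.$$
Hence $E'\le-\tau E/C_P$, and $[K\psi_u]_1\le CE(u)^{1/2}\le Ce^{-\tau u/(2C_P)}[f]_1$. Insert this in $\psi_u=P_uf-\int_0^uP_{u-r}K\psi_r\,dr$ and use (E). For some $c>0$ we get
$$[V_uf]_1\le Ce^{-cu}[f]_1.\tag{10}$$

*Step 2: smoothing.* Let $O_u$ be the semigroup of $\frac\tau2\Delta-\lambda w\cdot\nabla$. Gaussian integration by parts gives $[O_ug]_{m+1}\le Cu^{-1/2}[g]_m$ for $u\le1$. We have
$$\varphi_s=O_{t-s}f+\int_s^tO_{r-s}\big(b[\mu_r]\cdot\nabla\varphi_r-K_r\varphi_r\big)\,dr.$$
So the bounded function $z(u)=[\varphi_{t-u}]_{m+1}$ satisfies
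$$z(u)\le Cu^{-1/2}[f]_m+C\int_0^u(u-r)^{-1/2}z(r)\,dr,\qquad u\le1.$$
The singular Gronwall lemma yields, uniformly in $t\ge1$,
$$[U_{t-1,t}f]_{m+1}\le C_m[f]_m.\tag{11}$$

*Step 3: perturbation.* Apply (11) twice. Then compare $U_{s,s+u}$ with $V_u$ by Lemma 4(ii), and use (10):
$$[U_{s,s+u+2}f]_1\le\Big(Ce^{-cu}+C_u\sup_{r\ge s}\mathcal W_1(\mu_r,\mu_\infty)\Big)[f]_1 .$$
Choose $u$ large. By Lemma 6, the factor is then at most $1/2$ for all $s$ beyond some $s_0$. Iterate this bound, using Lemma 4(i) on $[0,s_0]$ and on the leftover interval. This proves (9) for $m=1$.

For $t-s\ge m-1$, (11) gives $[U_{s,t}f]_m\le C[U_{s+m-1,t}f]_1$, and (9) follows. For $t-s<m-1$, use Lemma 4(i). $\square$

In regime (F), (9) holds for $t\le T$ with $\kappa=1$, by Lemma 4. We can now treat both regimes together.

## 5. Linearization

Fix $t$ and $f\in\mathcal C$, and let $n=\lfloor Nt\rfloor$ and $\varphi_s=U_{s,t}f$. On $\varphi$, $\mu$ and $K$, a subscript $k$ stands for $t_k$. Put $D_k=\nu_k-\mu_k$ and $\omega_k=e^{-\kappa(t-t_k)}$, so that $h\sum_{k\le n}\omega_k\le C$. Let $\mathscr F_k$ be generated by the initial weights and by the batches and noises of index less than $k$.

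Let $\xi_k(\varphi,\nu)=|B_k|^{-1}\sum_{(x,y)\in B_k}Q[\varphi,\nu](x,y)$. For $\mathscr F_k$-measurable $\nu$, conditioning on $|B_k|$ gives
$$\mathbb E[\xi_k(\varphi,\nu)\mid\mathscr F_k]=0,\qquad\mathbb E[\xi_k(\varphi,\nu)\xi_k(\varphi',\nu')\mid\mathscr F_k]=\theta_k\int Q[\varphi,\nu]Q[\varphi',\nu']\,d\pi,\tag{12}$$
where $\nu'$ is also $\mathscr F_k$-measurable. Define
$$I=\sqrt N\langle\varphi_0,D_0\rangle,\qquad G=\sqrt{\frac{\tau h}N}\sum_{k<n}\sum_i\nabla\varphi_k(W_k^i)\cdot\varepsilon_k^i,$$
$$M=\sqrt h\sum_{k<n}\xi_k(\varphi_k,\nu_k),\qquad R=\sqrt N\,h\sum_{k<n}\mathfrak B(\varphi_k;D_k,D_k).$$

**Lemma 8.** *We have $\|I\|_4+\|G\|_4+\|M\|_4\le C[f]_1$ and*
$$\|\langle f,\eta_t^N\rangle-(I+G+M-R)\|_4\le C[f]_4N^{-1/2}.$$

*Proof.* The first bound follows from (4) and (9). For the second, assume $[f]_4\le1$. For $w,v\in\mathbb R^d$ and a standard Gaussian vector $\varepsilon$, let
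$$e=\varphi_{k+1}(w+hv+\sqrt{\tau h}\,\varepsilon)-\varphi_k(w)-\sqrt{\tau h}\,\nabla\varphi_k(w)\cdot\varepsilon-h\big(\partial_s\varphi+v\cdot\nabla\varphi+\tfrac\tau2\Delta\varphi\big)(t_k,w).$$
We claim that
$$|e|\le Ch\omega_k(1+|w|+|v|+|\varepsilon|^2),\qquad|\mathbb Ee|\le Ch^2\omega_k(1+|w|+|v|)^2.\tag{13}$$

For the first bound, replace $\varphi_{k+1}$ by $\varphi_k$ using (7), remove the shift $hv$, and expand to first order in $\sqrt{\tau h}\,\varepsilon$.

For the second, expand to third order in $\sqrt{\tau h}\,\varepsilon$. The odd terms have mean zero, so
$$\mathbb E\varphi_{k+1}(w+hv+\sqrt{\tau h}\,\varepsilon)=(\varphi_{k+1}+\tfrac{\tau h}2\Delta\varphi_{k+1})(w+hv)+O(h^2\omega_k).$$
Expanding in $hv$, and then in time with (7), proves (13).

Let $e_k^i$ be $e$ evaluated at $w=W_k^i$, $v=\hat b_k(w)-\lambda w$ and $\varepsilon=\varepsilon_k^i$. With this $v$, equation (2) shows that the last bracket in $e$ equals $(\hat b_k-b[\mu_k])\cdot\nabla\varphi_k+K_k\varphi_k$.

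On the mean-field side, $\frac d{ds}\langle\varphi_s,\mu_s\rangle=\langle K_s\varphi_s,\mu_s\rangle$. By (7), this derivative is $C\omega_k$-Lipschitz on $[t_k,t_{k+1}]$. Subtract, and use (6) together with $\langle(\hat b_k-b[\nu_k])\cdot\nabla\varphi_k,\nu_k\rangle=\xi_k(\varphi_k,\nu_k)$:
$$
\begin{aligned}
\langle\varphi_{k+1},D_{k+1}\rangle-\langle\varphi_k,D_k\rangle={}&\frac{\sqrt{\tau h}}N\sum_i\nabla\varphi_k(W^i_k)\cdot\varepsilon^i_k+h\,\xi_k(\varphi_k,\nu_k)\\
&-h\,\mathfrak B(\varphi_k;D_k,D_k)+\frac1N\sum_ie^i_k+O(h^2\omega_k).
\end{aligned}
$$

Sum over $k<n$ and multiply by $\sqrt N$. Put $\bar e^i_k=\mathbb E[e_k^i\mid\mathscr F_k,B_k]$. By (13) and $q\ge8$, the terms $\bar e_k^i$ and $O(h^2\omega_k)$ contribute at most $C\sqrt N\sum_kh^2\omega_k\le C\sqrt h$ in $L^4$.

The variables $e_k^i-\bar e_k^i$ are martingale differences in the lexicographic order on $(k,i)$. By (4) and (13), they contribute at most $CN^{-1/2}(N\sum_kh^2\omega_k^2)^{1/2}\le C\sqrt h$.

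Finally, $\|\langle f,\nu_n-\mu_t\rangle-\langle\varphi_n,D_n\rangle\|_4\le Ch$ by (7). $\square$

**Proposition 9.** *In both regimes, $\|\langle f,\eta_t^N\rangle\|_4\le C[f]_4$.*

*Proof.* Let $m_N=\sup_{t_k\le T}\sup_x\|\langle\sigma_x,D_k\rangle\|_4$, which is finite because $\sigma$ is bounded. Since $|\langle\nabla\varphi_k\cdot\nabla\sigma_x,D_k\rangle|\le C\omega_k[f]_1$, we have $\|R\|_4\le C\sqrt N m_N[f]_1$. By Lemma 8 it suffices to prove $m_N\le CN^{-1/2}$. In regime (F) this is Lemma 5, so assume (U).

*Step 1.* We claim that for every $\epsilon>0$, every $k$, and every $\psi$ with $\|\psi\|_\infty\le1$ and $[\psi]_1\le1$,
$$\mathbb P(|\langle\psi,D_k\rangle|>\epsilon)\le C_\epsilon N^{-2}.\tag{14}$$

The variables $\frac1N\sum_i|W_0^i|^2$, $\frac1N\sum_i|\Gamma^i_k|^2$ and $H_k$ in (5) are sums of independent terms. Their means are bounded, and by (4) their centered $L^4$ norms are $O(N^{-1/2})$, uniformly in $k$. So there is $R_0\ge\sup_t\langle|w|^2,\mu_t\rangle$ such that
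$$\sup_k\mathbb P(\langle|w|^2,\nu_k\rangle>R_0)\le CN^{-2}.$$

By Lemma 6, choose an integer $u$, independent of $\psi$, such that $|\langle\psi,\Phi_u\nu-\mu_\infty\rangle|\le\epsilon/3$ whenever $\langle|w|^2,\nu\rangle\le R_0$. For $k\le Nu$, (14) follows from Lemma 5.

For $k>Nu$, put $j=k-Nu$. On the event $\{\langle|w|^2,\nu_j\rangle\le R_0\}$, the identity $\mu_k=\Phi_u\mu_j$ gives
$$|\langle\psi,D_k\rangle|\le|\langle\psi,\nu_k-\Phi_u\nu_j\rangle|+2\epsilon/3 .$$
Lemma 5(i), applied conditionally on $\mathscr F_j$, gives
$$\mathbb E\langle\psi,\nu_k-\Phi_u\nu_j\rangle^4\le C_uN^{-2}\,\mathbb E\big(1+\langle|w|^4,\nu_j\rangle\big)\le C_u'N^{-2}.$$
Markov's inequality proves (14).

*Step 2.* For $\psi$ as above, splitting according to the event in (14) gives
$$\|\langle\sigma_x,D_k\rangle\langle\psi,D_k\rangle\|_4\le\epsilon\,m_N+C_\epsilon N^{-1/2}.$$
Apply Lemma 8 with $f=\sigma_{x'}$ and $t=t_n$. Bound $R$ by taking $\psi=\nabla\varphi_k\cdot\nabla\sigma_x/(C\omega_k)$, which is admissible by (9). Taking the supremum over $x'$ and $n$,
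$$m_N\le C\epsilon\,m_N+C'_\epsilon N^{-1/2},$$
with $C$ independent of $\epsilon$. Choose $\epsilon=1/(2C)$. $\square$

**Proposition 10.** *Let $\bar M=\sqrt h\sum_{k<n}\xi_k(\varphi_k,\mu_k)$. In both regimes,*
$$\|\langle f,\eta^N_t\rangle-(I+G+\bar M)\|_2\le C[f]_5N^{-1/2}.\tag{15}$$

*Proof.* Assume $[f]_5\le1$. Proposition 9 and (9) give
$$\|\langle\sigma_x,D_k\rangle\|_4\le CN^{-1/2},\qquad\|\langle\nabla\varphi_k\cdot\nabla\sigma_x,D_k\rangle\|_4\le C\omega_kN^{-1/2}.$$
Hence $\|R\|_2\le CN^{-1/2}$. By (12),
$$\|M-\bar M\|_2^2\le Ch\sum_{k<n}\mathbb E\int\Big[(1+y^2)\langle\nabla\varphi_k\cdot\nabla\sigma_x,D_k\rangle^2+\omega_k^2\langle\sigma_x,D_k\rangle^2\Big]d\pi\le\frac CN .$$
Conclude with Lemma 8. $\square$

Since $I$, $G$ and $\bar M$ are centered, Propositions 9 and 10 prove Theorem 1(a).

## 6. Gaussian approximation

### 6.1 Proof of Theorem 1(b)

By (15), we may replace the vector of observables by $(I^j+G^j+\bar M^j)_{j\le r}$, at a cost $CN^{-1/2}$. This vector is a sum of martingale differences $d_l$. First come the $N$ summands of $I$. Then comes one term for each step $k$, namely the sum of the $k$-th terms of $G$ and $\bar M$.

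Set $\varphi^j_k=0$ for $k\ge\lfloor Ns_j\rfloor$, and let $a_k=\sum_j[\varphi^j_k]_5$. By (9), $a_k\le C$ and $h\sum_ka_k\le C$. By (12), the term of step $k$ has conditional covariance
$$h\tau\langle\nabla\varphi^j_k\cdot\nabla\varphi_k^{j'},\nu_k\rangle+h\theta_k\int Q[\varphi^j_k,\mu_k]\,Q[\varphi_k^{j'},\mu_k]\,d\pi.\tag{16}$$

Let $d'_l$ be independent centered Gaussian vectors, independent of everything else. For an initial term, $d_l'$ has the covariance of $d_l$. For step $k$, it has covariance (16) with $\mu_k$ in place of $\nu_k$.

We use Lindeberg's method. Expand $\Psi$ to second order at $\sum_{i<l}d_i+\sum_{i>l}d_i'$, in the increments $d_l$ and $d_l'$. The first-order terms have mean zero. With $|\cdot|_1$ the entrywise $\ell^1$ norm,
$$\Big|\mathbb E\Psi\Big(\sum d_l\Big)-\mathbb E\Psi\Big(\sum d_l'\Big)\Big|\le\sum_l\mathbb E\big|\mathrm{Cov}(d_l\mid\text{past})-\mathrm{Cov}(d'_l)\big|_1+\sum_l\mathbb E\big(|d_l|_1^3+|d_l'|_1^3\big).$$
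By Proposition 9, the first sum is at most $Ch\sum_ka_k^2N^{-1/2}$. By (4), the second is at most $CN^{-1/2}+Ch^{3/2}\sum_ka_k^3$. Both are $O(N^{-1/2})$.

The covariance of $\sum d_l'$ is a Riemann sum for (3). By (7) and (9),
$$\Big|\mathrm{Cov}\Big(\sum d'_l\Big)_{jj'}-\mathrm{Cov}\big(\langle f_j,\zeta_{s_j}\rangle,\langle f_{j'},\zeta_{s_{j'}}\rangle\big)\Big|\le Ch[f_j]_5[f_{j'}]_5.\tag{17}$$
For two centered Gaussian vectors, Gaussian interpolation bounds the difference of the expectations of $\Psi$ by half the $\ell^1$ distance between the covariances. Here that distance is $O(h)$. $\square$

### 6.2 Proof of Theorem 1(c)

We may assume that $N$ is large in terms of $c$, since bounded $N$ is covered by (a). Constants may depend on $c$.

We first couple $G$ with a Gaussian variable independent of $(I,\bar M)$. We do so by making its total quadratic variation deterministic, a classical device in martingale CLTs (see [20]).

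Take the Brownian motions from the proof of Lemma 5. Let $\mathscr G_s$ be generated by their paths up to time $s$, the initial weights and **all** the batches. Then $I$ and $\bar M$ are $\mathscr G_0$-measurable. For $s\in[t_k,t_{k+1})$, let
$$dY_s=N^{-1/2}\sum_i\nabla\varphi_k(W_k^i)\cdot d\mathsf B_s^i,\qquad p_s=\langle|\nabla\varphi_k|^2,\nu_k\rangle,\qquad\bar p_s=\langle|\nabla\varphi_k|^2,\mu_k\rangle,$$
with $Y_0=0$. Then $G=\sqrt\tau\,Y_{t_n}$, and $Y=\int\sqrt p\,d\mathsf B$ for a scalar $\mathscr G$-Brownian motion $\mathsf B$. Proposition 9 gives $\|p_s-\bar p_s\|_2\le C\omega_k^2N^{-1/2}$. Put $v=\int_0^{t_n}\bar p_s\,ds$.

The function $s\mapsto\langle|\nabla\varphi_s|^2,\mu_s\rangle$ is uniformly Lipschitz, and it is at least $c$ at $s=t$. So there is $\delta=\delta(c)>0$ such that $\bar p\ge c/2$ on $[s_0,t_n]$, where $s_0=(t_n-\delta)_+$. With $Y'=\int_{s_0}^{t_n}\sqrt{\bar p}\,d\mathsf B$,
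$$\mathbb E(Y_{t_n}-Y_{s_0}-Y')^2\le\frac2c\int_{s_0}^{t_n}\mathbb E(p_s-\bar p_s)^2ds\le\frac CN .$$

If $s_0=0$, put $Z=Y'$. Otherwise let $v_1=\mathrm{Var}\,Y'\ge c\delta/2$ and $\Xi=\int_0^{s_0}(p_s-\bar p_s)ds$. Then $\mathbb E\Xi^2\le C/N$ and $\langle Y\rangle_{s_0}=v-v_1+\Xi$. Set
$$\vartheta=s_0\wedge\inf\{s:\langle Y\rangle_s\ge v\},\qquad Z=Y_\vartheta+(1-\Xi/v_1)_+^{1/2}\,Y'.$$
We have
$$\mathbb E(Y_{s_0}-Y_\vartheta)^2=\mathbb E(\Xi-v_1)_+\le\frac{\mathbb E\Xi^2}{v_1},\qquad v_1\,\mathbb E\big((1-\Xi/v_1)_+^{1/2}-1\big)^2\le\frac{\mathbb E\Xi^2}{v_1}.$$
In both cases, therefore, $\|G-\sqrt\tau Z\|_2\le CN^{-1/2}$.

In both cases $Z$ is the terminal value of a continuous martingale whose total quadratic variation is exactly $v$. The associated complex exponential martingale is bounded, so $\mathbb E[e^{iuZ}\mid\mathscr G_0]=e^{-u^2v/2}$. Thus $Z\sim\mathcal N(0,v)$, and $Z$ is independent of $(I,\bar M)$.

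Rio's theorem [17] states that independent centered variables $X_l$ with total variance $s^2>0$ satisfy
$$\mathcal W_2\Big(\sum X_l,\mathcal N(0,s^2)\Big)\le\frac Cs\Big(\sum\mathbb EX_l^4\Big)^{1/2}.$$
Apply it to $I+\bar M+\sqrt\tau Z$, writing $Z$ in law as a sum of $N$ i.i.d. Gaussian variables. The fourth moments sum to $O(1/N)$. By (17), $s^2=\mathrm{Var}\langle f,\zeta_t\rangle+O(1/N)\ge c/2$. Together with (15), this proves (c). $\square$

### 6.3 Proof of Corollary 2

For $t>0$, $\mu_t$ has full support by Girsanov's theorem, and so does $\mu_\infty$. By continuity and Lemma 6, $\inf_{t\ge1}\langle|\nabla f|^2,\mu_t\rangle>0$. The Lipschitz bound used in Section 6.2 then bounds the second term of (3) from below, uniformly in $t\ge1$. So Theorem 1(c) applies.

For fixed $u$, Lemmas 4(ii) and 6 give $[U_{t-u,t}f-V_uf]_1\to0$ as $t\to\infty$. By (9) and dominated convergence,
$$\mathrm{Var}\langle f,\zeta_t\rangle\to\tau\int_0^\infty E(u)\,du+\theta\int_0^\infty\!\!\int Q[V_uf,\mu_\infty]^2d\pi\,du,$$
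with $E$ as in the proof of Proposition 7.

Let $\mathcal V(f)$ be the minimum in the statement. It is a quadratic form bounded by $\mathrm{Var}_{\mu_\infty}$. For $\psi=V_uf$, the minimizer $g$ satisfies $\frac\tau{2\alpha}g(x)=\mathrm{Cov}_{\mu_\infty}(\psi-Sg,\sigma_x)$. Therefore
$$
\begin{aligned}
\frac d{du}\mathcal V(V_uf)&=2\,\mathrm{Cov}_{\mu_\infty}(\psi-Sg,L\psi-K\psi)\\
&=-\tau\langle\nabla(\psi-Sg)\cdot\nabla\psi,\mu_\infty\rangle-\tau\langle\nabla Sg\cdot\nabla\psi,\mu_\infty\rangle=-\tau E(u).
\end{aligned}
$$
Since $\mathcal V(V_uf)\to0$, we get $\tau\int_0^\infty E(u)\,du=\mathcal V(f)$. $\square$

### 6.4 Optimality

**The rate.** Take any model, and any $f\in\mathcal C$ whose third central moment $m_3(f)$ under $\mu_0$ is nonzero. Let $t\le1$ be rational, and let $N$ be such that $Nt$ is an integer.

Replace only the terms of the steps $k<Nt$ by Gaussians in Section 6.1. The errors made there, in Lemma 8 and in Proposition 10 are sums over $Nt$ steps. The same estimates bound each by $C\sqrt{t/N}$. Hence
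$$\mathbb E\sin\langle f,\eta_t^N\rangle=e^{-O(t)}\,\mathbb E\sin I+O(\sqrt{t/N}).$$
Expanding the characteristic function of the i.i.d. sum $I$ gives
$$\sqrt N\,\mathbb E\sin I\to-\tfrac16m_3(\varphi_0)\,e^{-\mathrm{Var}_{\mu_0}(\varphi_0)/2}.$$
Moreover $m_3(\varphi_0)\to m_3(f)$ as $t\to0$, while $\mathbb E\sin\langle f,\zeta_t\rangle=0$. For small rational $t$, the distances in (b) and (c) are thus at least $c'N^{-1/2}$ along these $N$.

**Noise is needed in (U).** Let $\tau=0$, $0<\lambda<\alpha$, $d=|B_k|=1$ and $\mu_0=\delta_0$. Let $y=2$, let $x=\pm1$ be uniform, and take $\sigma_x(w)=x\sin w+1-\cos w$ and $f=\sin$.

Then $\mu_t=\delta_0$, and (2) gives $\partial_w\varphi_s(0)=e^{(\alpha-\lambda)(t-s)}$. So
$$\mathrm{Var}\langle f,\zeta_t\rangle=4\alpha^2\int_0^te^{2(\alpha-\lambda)u}du\to\infty,$$
whereas $|\langle f,\eta^N_t\rangle|\le\sqrt N$. No time-uniform Gaussian approximation by $\zeta$ is possible.

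## 7. Proof of Theorem 3

Here $\lambda=0$, $\tau\le1$ and $T<\infty$. Put $a=2D+3$, so that $q\ge8(a+1)$.

We use the weighted Sobolev embeddings of [19], as recalled in [1]. Losing more than $d/2$ derivatives and more than $d/2$ powers of the weight gives a Hilbert–Schmidt embedding. Losing more than $d/2$ further derivatives gives an embedding into the weighted $C^m$ space. Hence an orthonormal basis $(e_i)\subset C_c^\infty$ of $\mathcal H_J$ satisfies
$$\sum_i[e_i]^2_{J-2D-2,\,a}<\infty.\tag{18}$$

### 7.1 Part (a)

*Tightness.* Let $[f]_{4,a}\le1$ and $g_k^i=f(W^i_{k+1})-\mathbb E[f(W^i_{k+1})\mid\mathscr F_k,B_k]$. These are martingale differences with $\|g^i_k\|_4\le C\sqrt h$. Expand as in (13), now with a time-independent test function and a remainder of order $h^2(|W_k^i|+\bar y_k)^{a+2}$. This gives
$$
\begin{aligned}
\langle f,D_{k+1}-D_k\rangle={}&\frac1N\sum_ig_k^i+h\,\xi_k(f,\nu_k)\\
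&+h\langle L[\mu_k]f,D_k\rangle+h\langle(b[\nu_k]-b[\mu_k])\cdot\nabla f,\nu_k\rangle+O_{L^4}(h^2).
\end{aligned}
$$
The third term is $O_{L^4}(hN^{-1/2})$ by Lemma 5(ii). So is the fourth, by Lemma 5(i) with $p=8$ and Hölder's inequality. Apply (4) to the first two terms. For grid times $s,t\le T$ we obtain
$$\|\langle f,\eta^N_t-\eta^N_s\rangle\|_4\le C[f]_{4,a}|t-s|^{1/2},\qquad\|\langle f,\eta^N_t\rangle\|_4\le C[f]_{4,a}.$$

By (18), $\mathbb E\|\eta_t^N-\eta_s^N\|^4_{\mathcal H'_J}\le C|t-s|^2$. Also, the tails $\sum_{i>m}\mathbb E\langle e_i,\eta_t^N\rangle^2$ vanish as $m\to\infty$, uniformly in $N$ and $t$. The marginals are therefore tight. By Kolmogorov's criterion, the linear interpolation of $\eta^N$ is tight in $C([0,T],\mathcal H_J')$.

The interpolation is uniformly close to $\eta^N$ in probability. Indeed, the largest one-step increment has fourth moment $O(Nh^2)$, and $\sqrt N\|\mu_t-\mu_{t_n}\|_{\mathcal H'_J}\le C\sqrt h$.

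*Identification.* Synchronous coupling gives $\mathcal W_1(\mu^\tau_s,\mu_s^0)\le C\sqrt\tau$. By Lemma 4(ii), the covariances (3) at $\tau$ and at $0$ differ by at most $C\sqrt\tau\,[f]_5[f']_5$. Also $\theta_{\lfloor Ns\rfloor}\to\theta$ for $s>0$. Theorem 1(b) now identifies the finite-dimensional laws of every limit point, both for $\tau\equiv1$ and for $\tau\to0$. $\square$

### 7.2 Part (b)

Let $\varphi_s=U_{s,t}f$ and $A_s$ now refer to $\tau=0$. Define recursively
$$\langle f,\rho_t^{(j)}\rangle=\int_0^t\Big[\tfrac12\langle\Delta\varphi_s,\rho_s^{(j-1)}\rangle-\sum_{i=1}^{j-1}\mathfrak B\big(\varphi_s;\rho^{(i)}_s,\rho_s^{(j-i)}\big)\Big]ds.\tag{19}$$
By induction and Lemma 4, $|\langle f,\rho^{(j)}_t\rangle|\le C[f]_{2j,a}$ for $j\ge1$.

Let $r^{(\ell)}=\mu^\tau-\sum_{j\le\ell}\tau^j\rho^{(j)}$. We claim that
$$|\langle f,r_t^{(\ell)}\rangle|\le C\tau^{\ell+1}[f]_{2\ell+2,a}.\tag{20}$$
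Differentiating $\langle\varphi_s,\mu^\tau_s-\mu_s^0\rangle$ and using (6) gives
$$\langle f,r^{(0)}_t\rangle=\int_0^t\Big[\tfrac\tau2\langle\Delta\varphi_s,\mu_s^\tau\rangle-\mathfrak B\big(\varphi_s;r_s^{(0)},r^{(0)}_s\big)\Big]ds.\tag{21}$$
The $\mathfrak B$ term is at most $C[f]_{1,a}\sup_x|\langle\sigma_x,r_s^{(0)}\rangle|$. Gronwall's lemma with $f=\sigma_x$ shows that this supremum is $O(\tau)$. This proves (20) for $\ell=0$.

For the induction step, substitute $\mu^\tau=\sum_{j<\ell}\tau^j\rho^{(j)}+r^{(\ell-1)}$ on the right of (21). By (19), the terms of degree $1,\dots,\ell$ in $\tau$ that do not contain $r^{(\ell-1)}$ sum to $\sum_{j=1}^\ell\tau^j\langle f,\rho^{(j)}_t\rangle$. Every other term either has degree at least $\ell+1$, or contains $r^{(\ell-1)}$ multiplied by a factor $O(\tau)$. These terms involve at most $2\ell+2$ derivatives of $\varphi_s$. This proves (20).

By (18) and (20), uniformly on $[0,T]$ in $\mathcal H_J'$,
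$$\tau^{-\ell}r^{(\ell-1)}=\rho^{(\ell)}+O(\tau).$$
In particular, by induction, $\rho^{(\ell)}$ is continuous. The process in (b) equals
$$\eta^N+\sqrt N\tau^\ell\big(\rho^{(\ell)}+O(\tau)\big),\qquad\text{where }\sqrt N\tau^\ell=N^{2\ell(\beta_\ell-\beta)}.$$
Both convergence statements now follow from (a).

To prove non-tightness, it remains to show that $\rho^{(\ell)}\neq0$. For $f\in\mathcal C$ we have $[\varphi_s-f]_m\le Ct[f]_{m+1}$. Induction in (19) then gives
$$\langle f,\rho_t^{(\ell)}\rangle=\frac{(t/2)^\ell}{\ell!}\langle\Delta^\ell f,\mu_0\rangle+O\big(t^{\ell+1}[f]_{2\ell+1}\big).$$
The distribution $\Delta^\ell\mu_0$ is nonzero, because the Fourier transform of $\mu_0$ does not vanish near the origin. So $\langle f,\rho_t^{(\ell)}\rangle\ne0$ for some $f\in C_c^\infty$ and all small $t>0$. $\square$

To obtain the equation at $\beta=3/4$, subtract the weak equations for $\mu^\tau$ and $\mu^0$, divide by $\tau$, and let $\tau\to0$ using (6) and (20). The result is
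$$\langle f,\rho_t^{(1)}\rangle=\int_0^t\Big(\langle A_sf,\rho_s^{(1)}\rangle+\tfrac12\langle\Delta f,\mu_s^0\rangle\Big)ds,$$
which gives the source term announced after Theorem 3.

### 7.3 Part (c)

By (20), changing the centering from $\mu^\tau$ to $\mu^0$ shifts each observable by $O(\sqrt N\tau[f]_2)$, and $\sqrt N\tau=N^{3/2-2\beta}$. By Section 7.1, replacing $\zeta^{\tau,\theta}$ by $\zeta^{0,\theta}$ changes the covariances by $O(\sqrt\tau[f]_5[f']_5)$, and $\sqrt\tau\le N^{-1/2}+\sqrt N\tau$. For large $N$, the nondegeneracy conditions pass from $0$ to $\tau$ with $c/2$ in place of $c$. Theorem 1 now gives the upper bounds.

For $3/4<\beta<1$, Theorem 1(a) and (20) give
$$\mathbb E\sqrt N\langle f,\nu_t^N-\mu_t^0\rangle=N^{3/2-2\beta}\big(\langle f,\rho^{(1)}_t\rangle+o(1)\big).$$
Since $\rho^{(1)}\ne0$, the second term of the rate is attained. The first is attained already at $t=0$, by Section 6.4. $\square$

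## References

1. A. Descours, A. Guillin, M. Michel, B. Nectoux, *Law of large numbers and central limit theorem for wide two-layer neural networks: the mini-batch and noisy case*, J. Mach. Learn. Res. 25 (2024); arXiv:2207.12734.
2. J. Sirignano, K. Spiliopoulos, *Mean field analysis of neural networks: a central limit theorem*, Stochastic Process. Appl. 130 (2020).
3. A. Descours, A. Guillin, G. Lacour, M. Michel, B. Nectoux, P. Stos, *Quantifying uncertainty in wide two-layer neural networks: on the law of the limiting fluctuation process*, arXiv:2606.05982.
4. A. Descours, G. Lacour, *Fluctuations of nonlinear observables in mean field neural network training*, arXiv:2610.09768.
5. B. Gess, R. Gvalani, V. Konarovskyi, *Conservative SPDEs as fluctuating mean field limits of stochastic gradient descent*, arXiv:2207.05705.
6. S. Mei, A. Montanari, P.-M. Nguyen, *A mean field view of the landscape of two-layer neural networks*, PNAS 115 (2018).
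7. A. Guillin, B. Nectoux, P. Stos, *Uniform-in-time concentration in two-layer neural networks via transportation inequalities*, arXiv:2603.01842.
8. F. Chen, Z. Ren, S. Wang, *Uniform-in-time propagation of chaos for mean field Langevin dynamics*, arXiv:2212.03050.
9. T. Suzuki, D. Wu, A. Nitanda, *Convergence of mean-field Langevin dynamics: time and space discretization, stochastic gradient, and variance reduction*, arXiv:2306.07221.
10. M. Arnese, D. Lacker, *Sharp propagation of chaos for mean field Langevin dynamics, control, and games*, arXiv:2603.10988.
11. F. Delarue, A. Tse, *Uniform in time weak propagation of chaos on the torus*, arXiv:2104.14973.
12. A. Bernou, M. Duerinckx, *Uniform-in-time estimates on corrections to mean field for interacting Brownian particles*, arXiv:2405.19306.
13. S. Bourguin, K. Spiliopoulos, *Uniform-in-time quantitative fluctuations of large scale interacting particle systems*, arXiv:2605.03057.
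14. L. Chizat, *Mean-field Langevin dynamics: exponential convergence and annealing*, Trans. Mach. Learn. Res. (2022); arXiv:2202.01009.
15. A. Nitanda, D. Wu, T. Suzuki, *Convex analysis of the mean field Langevin dynamics*, arXiv:2201.10469.
16. A. Eberle, *Reflection couplings and contraction rates for diffusions*, Probab. Theory Related Fields 166 (2016).
17. E. Rio, *Upper bounds for minimal distances in the central limit theorem*, Ann. Inst. H. Poincaré Probab. Statist. 45 (2009).
18. A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. 1464 (1991).
19. B. Fernandez, S. Méléard, *A Hilbertian approach for fluctuations on the McKean–Vlasov model*, Stochastic Process. Appl. 71 (1997).
20. E. Bolthausen, *Exact convergence rates in some martingale central limit theorems*, Ann. Probab. 10 (1982).
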